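\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\subset}{\subseteq}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\hv}{\mathrm{hv}}
\newcommand{\mindeg}{\overline{\delta}}

\title[Minimum degree conditions for tight Hamilton cycles]{A short proof of the minimum degree conditions\\ for tight Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lang and Sanhueza-Matamala showed that a minimum $d$-degree condition forces a tight Hamilton cycle in a $k$-uniform hypergraph as soon as it forces a relaxed structure, called a Hamilton framework.
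They deduced that the threshold for tight Hamilton cycles is at most $2^{-1/(k-d)}$, and that it equals $5/9$ for $d=k-2$.

We give a short and elementary proof of these results.
It works in the host hypergraph itself and needs neither regularity nor subsampling.
The key observation is that every hypergraph has a small set of edges such that any tight walk avoiding them can be replaced by many short tight paths.
\end{abstract}

\maketitle

\section{Introduction}

How large must the degrees of a graph be to force a cycle through all of its vertices?
Dirac~\cite{Dir52} answered this question in 1952, and Katona and Kierstead~\cite{KK99} proposed the following extension to hypergraphs.

A \emph{$k$-graph} is a hypergraph whose edges all have size $k\geq 2$.
A \emph{walk} is a sequence of at least $k$ vertices in which any $k$ consecutive ones form an edge, and its \emph{length} is its number of terms.
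\emph{Closed walks} are defined in the same way for cyclic sequences.
\emph{Paths} and \emph{cycles} are walks and closed walks without repeated vertices.
These objects are usually called \emph{tight}, and we consider no others.
The \emph{relative degree} of a $d$-set in an $n$-vertex $k$-graph $G$ is the number of edges containing it, divided by $\binom{n-d}{k-d}$.
We write $\mindeg_d(G)$ for the least such value.
By averaging, $\mindeg_j(G)\geq\mindeg_d(G)$ for $j\leq d$.

Throughout, $1\leq d\leq k-1$.
A statement made for $x\ll y$ holds whenever $x>0$ is small enough in terms of $y$ and $k$.

\begin{definition}[Tight Hamilton cycle threshold]
Let $\hc_d(k)$ be the infimum of all $\delta\in(0,1]$ such that, for $1/n\ll\mu$, every $n$-vertex $k$-graph $G$ with $\mindeg_d(G)\geq\delta+\mu$ has a Hamilton cycle.
\end{definition}

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS08} used their absorption method to prove $\hc_{k-1}(k)=1/2$.
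A decade later, Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRR19} obtained $\hc_1(3)=5/9$.
The next two theorems are due to Lang and Sanhueza-Matamala~\cite{LS22}.
The second was found independently by Polcyn, Reiher, R\"odl and Sch\"ulke~\cite{PRRS21}, and its lower bound comes from Han and Zhao~\cite{HZ16}.

\begin{theorem}\label{thm:general}
The bound $\hc_d(k)\leq 2^{-1/(k-d)}$ holds whenever $1\leq d\leq k-1$.
\end{theorem}

\begin{theorem}\label{thm:59}
If $k\geq3$, then $\hc_{k-2}(k)=5/9$.
\end{theorem}

In~\cite{LS22}, both are derived from two general reductions, the Framework Theorem and the Vicinity Theorem.
The first of these is the main result of that paper, and its proof relies on hypergraph regularity.
The simplest earlier route that we know of is the later work of the same authors~\cite{LS24}, which builds on~\cite{Lan23}.
It modifies the notion of a framework and also embeds blow-ups of cycles.
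There, one passes the assumptions to random subsets of bounded size, moves to a directed setting, covers the host by interlocking blow-ups and solves an exact allocation problem in each of them.

Here we prove all four theorems of~\cite{LS22} as originally stated, without regularity and without any of these steps.
Besides textbook facts, we only quote the Loomis--Whitney inequality and the Erd\H{o}s--Gallai theorem on matchings.
Neither is needed for the Framework Theorem.

\subsection{Hamilton frameworks}

An \emph{ordered edge} is a $k$-tuple whose entries form an edge.
We denote concatenation by juxtaposition.
Observe that
\begin{equation}\label{equ:step}
\text{if two ordered edges $e$ and $f$ differ in only one position, then $ef$ is a walk.}
\end{equation}
A $k$-graph is \emph{tightly connected} if any two of its edges lie on a common walk.
By~\eqref{equ:step}, this means that one can get from any edge to any other by exchanging one vertex at a time.
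The maximal tightly connected sets of edges are the \emph{tight components}.

Given non-negative weights on the edges, the \emph{load} of a vertex is the total weight of the edges containing it.
If all loads are at most $1$, we speak of a \emph{fractional matching}, whose \emph{size} is the sum of the weights.
The definitions below, including those of Section~\ref{sec:intro-vicinities}, are from~\cite{LS22}.

\begin{definition}[Hamilton framework]
A subgraph $H$ of an $n$-vertex $k$-graph is an \emph{$(\alpha,\gamma,\delta)$-Hamilton framework} if
\begin{enumerate}[(F1)]
\item\label{F1} $H$ has at least $(1-\alpha)n$ vertices, \hfill (spanning)
\item\label{F2} $H$ is tightly connected, \hfill (connectivity)
\item\label{F3} some closed walk in $H$ has length $1 \bmod k$, \hfill (divisibility)
\item\label{F4} each $b\in[1-\gamma,1]^{V(H)}$ is the load vector of a fractional matching in $H$ and \hfill (space)
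\item\label{F5} $\mindeg_1(H)\geq 1-\delta+\gamma$. \hfill (outreach)
\end{enumerate}
\end{definition}

\begin{definition}[Hamilton framework threshold]\label{def:hf}
Let $\hf_d(k)$ be the infimum of all $\delta\in(0,1]$ for which the following is true when $1/n\ll\eps\ll\alpha\ll\gamma\ll\mu$.
If $G$ is an $n$-vertex $k$-graph with $\mindeg_d(G)\geq\delta+\mu$ and $I$ is a set of at most $\eps\binom nk$ edges, then $G-I$ contains an $(\alpha,\gamma,\delta)$-Hamilton framework.
\end{definition}

\begin{theorem}[Framework Theorem]\label{thm:framework}
We have $\hc_d(k)\leq\hf_d(k)$.
\end{theorem}

The original proof applies Definition~\ref{def:hf} once, to a reduced graph, with $I$ consisting of the irregular tuples.
We apply it many times, to $G$ itself, and choose $I$ to suit our needs.
This gives a statement about a single hypergraph.

\begin{theorem}\label{thm:resilient}
Let $\delta\in(0,1]$ and $1/n\ll\eps\ll\alpha\ll\gamma$.
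Let $G$ be an $n$-vertex $k$-graph with $\mindeg_1(G)\geq\delta$.
Suppose that $G-I$ contains an $(\alpha,\gamma,\delta)$-Hamilton framework for every set $I$ of at most $\eps n^k$ edges.
Then $G$ has a Hamilton cycle.
\end{theorem}

Theorem~\ref{thm:framework} follows at once, because $\mindeg_1(G)\geq\mindeg_d(G)$ and $\binom nk\geq (n/k)^k$.

\subsection{Hamilton vicinities}\label{sec:intro-vicinities}

Frameworks can be assembled from pieces of the link graphs.
For a $k$-graph $R$, let $\partial_jR$ be the family of $j$-sets that lie in an edge.
The \emph{link graph} $L(S)$ of a $d$-set $S$ is the $(k-d)$-graph on $V(R)$ whose edges are the sets $e\sm S$, where $e\supseteq S$ is an edge of $R$.
Link graphs may have uniformity one, in which case they count as tightly connected.

A \emph{$d$-vicinity} is a choice of a subgraph $C_S\subset L(S)$ for each $S\in\partial_dR$.
It \emph{generates} the $k$-graph on $V(R)$ with edges $S\cup A$, where $A\in C_S$.
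A \emph{switcher} in $C_S$ is an edge $A$ together with a vertex $a\in A$ such that each $b\in A$ has some $c\notin A$ for which $(A\sm\{a\})\cup\{c\}$ and $(A\sm\{b\})\cup\{c\}$ belong to $C_S$.
An \emph{arc} is a tuple $v_1\dots v_{k+1}$ such that, for $i=1,2$, the set $S_i=\{v_i,\dots,v_{i+d-1}\}$ is in $\partial_dR$ and $\{v_{i+d},\dots,v_{i+k-1}\}\in C_{S_i}$.

\begin{definition}[Hamilton vicinity]
A $d$-vicinity of a $t$-vertex $k$-graph $R$ is \emph{$(\gamma,\delta)$-Hamilton} if
\begin{enumerate}[(V1)]
\item\label{V1} each $C_S$ is tightly connected, \hfill (inner connectivity)
\item\label{V2} any two of the $C_S$ share an edge, \hfill (outer connectivity)
\item\label{V3} there is an arc, and each $C_S$ has a switcher, \hfill (divisibility)
\item\label{V4} each $C_S$ has a fractional matching of size $(1/k+\gamma)t$ and \hfill (space)
\item\label{V5} each $C_S$ has at least $(1-\delta+\gamma)\binom{t}{k-d}$ edges. \hfill (density)
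\end{enumerate}
\end{definition}

Deleting a few edges may ruin the degrees of a few sets.
To allow for this, $R$ is said to have \emph{$\alpha$-perturbed minimum relative $d$-degree} at least $\delta$ if, for $1\leq j\leq d$,
\begin{enumerate}[(P1)]
\item\label{P1} all members of $\partial_jR$ have relative degree at least $\delta$ in $R$,
\item\label{P2} the proportion of $j$-sets outside $\partial_jR$ is at most $\alpha$ and
\item\label{P3} among the $j$-sets containing any given member of $\partial_{j-1}R$, the proportion outside $\partial_jR$ is less than $\alpha$.
\end{enumerate}

\begin{definition}[Hamilton vicinity threshold]\label{def:hv}
Let $\hv_d(k)$ be the infimum of all $\delta\in(0,1]$ for which the following is true when $1/t\ll\alpha\ll\gamma\ll\mu$.
If a $t$-vertex $k$-graph without isolated vertices has $\alpha$-perturbed minimum relative $d$-degree at least $\delta+\mu$, then it has a $(\gamma,\delta)$-Hamilton $d$-vicinity.
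\end{definition}

\begin{theorem}[Vicinity Theorem]\label{thm:vicinity}
We have $\hf_d(k)\leq\hv_d(k)$.
\end{theorem}

The upper bounds in Theorems~\ref{thm:general} and~\ref{thm:59} thus reduce to the next lemma.

\begin{lemma}\label{lem:hv-bounds}
We have $\hv_d(k)\leq2^{-1/(k-d)}$, and $\hv_{k-2}(k)\leq5/9$ for $k\geq3$.
\end{lemma}

\subsection{Organisation of the paper}

Sections~\ref{sec:vicinity} and~\ref{sec:links} contain the proofs of Theorem~\ref{thm:vicinity} and Lemma~\ref{lem:hv-bounds}.
They follow the outline of~\cite{LS22}, with several shortcuts.
The new proof of the Framework Theorem does not depend on them.
In Section~\ref{sec:framework}, we derive Theorem~\ref{thm:resilient} from three lemmas, which are proved in Sections~\ref{sec:connection}--\ref{sec:absorption}.
We end with some remarks in Section~\ref{sec:conclusion}.

\section{From vicinities to frameworks}\label{sec:vicinity}

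The Vicinity Theorem rests on three lemmas.

\begin{lemma}[Cleaning]\label{lem:cleaning}
Let $1/n\ll\eps\ll\alpha\ll\delta$.
Let $G$ be an $n$-vertex $k$-graph with $\mindeg_d(G)\geq\delta$, and let $I$ be a set of at most $\eps\binom nk$ edges.
Then $G-I$ has a subgraph $R$ with at least $(1-\alpha)n$ vertices, none of them isolated, and $\alpha$-perturbed minimum relative $d$-degree at least $\delta-\alpha$.
\end{lemma}

For the other two, let $1/t\ll\alpha\ll\gamma\ll1/k$, and let $R$ be a $t$-vertex $k$-graph without isolated vertices that satisfies~\ref{P3} for $1\leq j\leq d$.
Let $H$ be generated by a $(\gamma,\delta)$-Hamilton $d$-vicinity of $R$.

\begin{lemma}[Connectivity and divisibility]\label{lem:divisibility}
The $k$-graph $H$ satisfies~\ref{F2} and~\ref{F3}.
\end{lemma}

\begin{lemma}[Space]\label{lem:space}
The $k$-graph $H$ satisfies~\ref{F4}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vicinity}]
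Let $\delta$ have the property in Definition~\ref{def:hv}, and take constants, $G$ and $I$ as in Definition~\ref{def:hf}.
Lemma~\ref{lem:cleaning} gives $R\subset G-I$ with $\alpha$-perturbed minimum relative $d$-degree at least $\delta+\mu/2$.
So $R$ has a $(2\gamma,\delta)$-Hamilton $d$-vicinity.
By the three lemmas, the $k$-graph $H$ that it generates satisfies~\ref{F1}--\ref{F4}.
By~\ref{P3}, at least a $(1-d\alpha)$-proportion of the $d$-sets through any vertex of $R$ are in $\partial_dR$.
Hence~\ref{V5} gives $\mindeg_1(H)\geq(1-d\alpha)(1-\delta+2\gamma)\geq1-\delta+\gamma$.
\end{proof}

\subsection{Cleaning}

\begin{proof}[Proof of Lemma~\ref{lem:cleaning}]
Let $\eps\ll\theta\ll\alpha$.
Call a set $Y$ of at most $k$ vertices \emph{spoiled} if its relative degree in $I$ is at least $\theta^{k-|Y|}$, and \emph{clean} if it has no spoiled subset.
Thus $\emptyset$ is clean, while the edges of $I$ are spoiled.
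For $|Y|<k$, the relative degree of $Y$ is the average of the relative degrees of the sets $Y\cup\{v\}$ with $v\notin Y$.
So if $Y$ is not spoiled, then at most $\theta n$ of these sets are.
Therefore a clean set of size less than $k$ stays clean on adding any vertex, with at most $2^k\theta n$ exceptions.

Let $R$ consist of the clean vertices and the clean edges of $G$.
By adding random vertices one at a time, we see that all but a $k2^{k+1}\theta$-proportion of the $k$-sets containing a given clean set are clean.
Hence, for $j\leq d$, each clean $j$-set has relative degree at least $\delta-\alpha>0$ in $R$.
In particular, $\partial_jR$ is precisely the family of clean $j$-sets, and all assertions follow.
\end{proof}

\subsection{Connectivity and divisibility}

\begin{proof}[Proof of Lemma~\ref{lem:divisibility}]
Call two ordered edges of $H$ \emph{equivalent} if one can be turned into the other by changing one entry at a time, passing only through ordered edges of $H$.
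We claim that all tuples $SA$ are equivalent, where $S\in\partial_dR$ and $A\in C_S$ are ordered arbitrarily.

First fix $S$ and its order, and let $(A,a)$ be a switcher of $C_S$.
In any ordering of $A$, we can swap $a$ with any other entry $b$ by changing these two positions as follows: $(a,b)\to(c,b)\to(c,a)\to(b,a)$.
Such swaps generate all orderings of $A$.
By~\ref{V1}, every ordered edge of $C_S$ can be changed into some ordering of $A$.
This proves the claim for fixed $S$.

If ordered sets $S,S'\in\partial_dR$ differ in one position, then $SA$ and $S'A$ are equivalent for an edge $A$ given by~\ref{V2}.
Any two ordered members of $\partial_dR$ are linked by such changes.
Indeed, for $i=1,\dots,d$ in turn,~\ref{P3} allows us to replace the $i$-th entry of both by a common new vertex.
This proves the claim, and with it~\ref{F2}.

Now let $v_1\dots v_{k+1}$ be an arc.
By the claim and~\eqref{equ:step}, some walk of length $0\bmod k$ begins with $v_2\dots v_{k+1}$ and finishes with $v_1\dots v_k$.
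Identifying the two copies of $v_2\dots v_k$ gives~\ref{F3}.
\end{proof}

\subsection{Space}

We adapt the duality argument of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFH12}.
For a vertex weighting $y$ and a set $X$, write $y(X)=\sum_{v\in X}y(v)$.

\begin{proof}[Proof of Lemma~\ref{lem:space}]
Let $V=V(R)$ and $b\in[1-\gamma,1]^V$.
By Farkas' lemma, it is enough to show that $b\cdot y\geq0$ for every $y\in\mathbb R^V$ that satisfies $y(e)\geq0$ on all edges $e$ of $H$.

For $j=1,\dots,d$, let $W_j$ be the set of vertices $v$ with $\{s_1,\dots,s_{j-1},v\}\in\partial_jR$, and choose $s_j\in W_j$ to minimise $y$.
Then $V=W_1\supseteq\dots\supseteq W_d$, and so $y(s_1)\leq\dots\leq y(s_d)$.
Put $S=\{s_1,\dots,s_d\}$.
The set $W_d$ contains every edge of $C_S$, and it misses at most $2\alpha t$ vertices by~\ref{P3}.

Let $\tau=y(s_d)$, $\Delta=\tau-y(s_1)$ and $z=y-\tau$.
We have $z\geq0$ on $W_d$ and $z\geq-\Delta$ everywhere.
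Moreover, each $A\in C_S$ satisfies $0\leq y(S\cup A)\leq k\tau-\Delta+z(A)$.
Scale the fractional matching of~\ref{V4} to obtain one of size $b(V)/k$, say $w$.
Its loads are at most $1/(1+k\gamma)\leq1-\gamma$, and hence at most $b$.
It follows that
\[
b\cdot z\geq\sum_{A\in C_S}w(A)z(A)-2\alpha t\Delta\geq\frac{b(V)}{k}(\Delta-k\tau)-2\alpha t\Delta\geq-\tau b(V).
\]
Thus $b\cdot y=b\cdot z+\tau b(V)\geq0$.
\end{proof}

\section{How to find Hamilton vicinities}\label{sec:links}

Fix a set $V$ of $t$ vertices.
For an $\ell$-graph $C$ on $V$ with $e(C)$ edges, put
\[
p(C)=\frac{\ell!\,e(C)}{t^\ell}\qquad\text{and}\qquad q(C)=\frac{(\ell-1)!\,|\partial_{\ell-1}C|}{t^{\ell-1}}.
\]
These are the probabilities that a random tuple of the appropriate length forms a member of $C$ or of $\partial_{\ell-1}C$.
In particular, $q(C)\geq p(C)$.

\begin{lemma}[Link components]\label{lem:links}
Suppose that $\ell\geq1$ and $\delta=2^{-1/\ell}$, or that $\ell=2$ and $\delta=5/9$.
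Let $1/t\ll\gamma\ll\mu,1/\ell$.
In every $\ell$-graph $L$ on $V$ with $p(L)\geq\delta+\mu$, one can select a tight component $C$ such that
\begin{enumerate}[\upshape(i)]
\item\label{L1} $C$ has a switcher,
\item\label{L2} $C$ has a fractional matching of size $(1/(\ell+1)+\gamma)t$,
\item\label{L3} $p(C)\geq1-\delta+\gamma$ and $p(C)+q(C)\geq1+\gamma$, and
\item\label{L4} the components selected in any two such $\ell$-graphs share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hv-bounds}]
Let $\ell=k-d$, let $\delta$ be the bound in question and let $R$ be as in Definition~\ref{def:hv}.
Each $S\in\partial_dR$ has $p(L(S))\geq\delta+\mu/2$, so Lemma~\ref{lem:links} selects a component $C_S\subset L(S)$.
This gives all of~\ref{V1}--\ref{V5} apart from the arc.

Pick $v_1,\dots,v_k$ independently and uniformly, and let $S=\{v_1,\dots,v_d\}$ and $S'=\{v_2,\dots,v_{d+1}\}$.
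Consider the event that $S\in\partial_dR$ and $\{v_{d+1},\dots,v_k\}\in C_S$, and the event that $S'\in\partial_dR$ and $\{v_{d+2},\dots,v_k\}\in\partial_{\ell-1}C_{S'}$.
As $S$ and $S'$ have the same distribution,~\ref{P2} and~\ref{L3} show that the two probabilities add up to at least $(1-2\alpha)(1+\gamma)>1$.
So both events can occur together, and then $v_1\dots v_k$ extends to an arc.
\end{proof}

\subsection{Selecting the components}

We need two classical results.
The Loomis--Whitney inequality~\cite{LW49} states that each $B\subset V^\ell$ satisfies $|B|^{\ell-1}\leq|B_1|\cdots|B_\ell|$, where $\ell\geq2$ and $B_i$ is the projection of $B$ that omits the $i$-th coordinate.
The Erd\H{o}s--Gallai theorem~\cite{EG59} states that a graph on $N\geq2s+1$ vertices without $s+1$ disjoint edges has at most $\max\{\binom{2s+1}2,\binom N2-\binom{N-s}2\}$ edges.
The choice of $C$ below goes back to Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM17}, and the calculations for $5/9$ to Cooley and Mycroft~\cite{CM17}.

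\begin{proof}[Proof of Lemma~\ref{lem:links}]
No $(\ell-1)$-set lies in edges of two different tight components.
So, over the components of $L$, the values of $p$ sum to $p(L)$, while those of $q$ sum to at most $1$.
We may therefore select $C$ such that $p=p(C)$ and $q=q(C)$ satisfy $p/q\geq\delta+\mu$.

The members of $\partial_{\ell-1}C$ have average degree $tp/q$ in $C$, and
\[
\sum_{A\in C}\sum_{a\in A}\deg(A\sm\{a\})=\sum_{Y\in\partial_{\ell-1}C}\deg(Y)^2\geq \ell\, e(C)\cdot \frac{tp}{q}
\]
by the Cauchy--Schwarz inequality.
Note that $2^{-1/\ell}\geq\ell/(\ell+1)$, so in both cases $\delta\geq1-1/\ell$.
Thus for some edge $A$, the inner sum is at least $(\ell-1)t+\mu t$.
The $\ell$ sets $A\sm\{a\}$ then have a common neighbour outside $A$, which gives~\ref{L1}.

\medskip
\emph{Case 1: $\delta=2^{-1/\ell}$.}
We have $p^{\ell-1}\leq q^\ell$, trivially for $\ell=1$ and by the Loomis--Whitney inequality otherwise.
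Hence $q\geq p\geq(p/q)^\ell\geq1/2+\mu/2$, which gives~\ref{L3} and~\ref{L4}.
No vertex has degree above $|\partial_{\ell-1}C|$, so the constant weight $1/|\partial_{\ell-1}C|$ defines a fractional matching.
Its size is $tp/(\ell q)\geq(1/(\ell+1)+\mu/\ell)t$, which gives~\ref{L2}.

\medskip
\emph{Case 2: $\ell=2$ and $\delta=5/9$.}
The component $C$ covers $qt$ vertices, and $q\geq p/q>1/2$.
With $x=1-q$, we have
\begin{equation}\label{equ:59}
5/9+\mu\leq p+x^2\leq(1-x)^2+x^2.
\end{equation}
As $x<1/2$, this forces $x<1/3$.
So $q^2\geq p\geq4/9+\mu$, and~\ref{L3} follows.
If~\ref{L2} fails, then the Erd\H{o}s--Gallai theorem with $N=qt$ and $s=\lfloor(1/3+\gamma)t\rfloor$ gives
\[
p\leq\max\{4/9,\ 5/9-2x/3\}+\mu/2\leq5/9-x^2+\mu/2,
\]
contrary to~\eqref{equ:59}.
Finally, let $C'$ be another selected component, with parameters $p'$ and $x'$.
At least $(1-x-x')t$ vertices are covered by both $C$ and $C'$.
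If they have no common edge, then
\[
10/9-x^2-x'^2<p+p'\leq(1-x)^2+(1-x')^2-(1-x-x')^2=1-2xx'.
\]
This says that $|x-x'|>1/3$, which is impossible.
\end{proof}

\subsection{The lower bound}

To complete Theorem~\ref{thm:59}, we recall the construction of Han and Zhao~\cite{HZ16}.
Take a set $X$ of $\lfloor n/3\rfloor$ out of $n$ vertices, let $j=\lfloor k/3\rfloor$ and include all $k$-sets $e$ with $|e\cap X|\neq j$.
The link of a $(k-2)$-set lacks only the pairs with one particular number of vertices in $X$, so $\mindeg_{k-2}\geq5/9-o(1)$.
Along a Hamilton cycle, $|e\cap X|$ would change by at most one in each step, and its average $k|X|/n$ would lie strictly between $j-1$ and $j+1$.
It would therefore take the value $j$.
Hence $\hc_{k-2}(k)\geq5/9$.

\section{From frameworks to Hamilton cycles}\label{sec:framework}

A framework promises just one walk between two edges, and just one fractional matching with given loads.
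The absorption method needs many of each.
We bridge this gap by placing all edges that could cause trouble into $I$ before asking for a framework.

\subsection{Connection, Cover and Absorption Lemmas}

A \emph{face} is a $(k-1)$-tuple of vertices.
The \emph{ends} of a walk are the faces $a$ and $b$ formed by its first and last $k-1$ vertices, in the order in which they appear.
We then speak of a walk \emph{from $a$ to $b$}.
Our first lemma makes no assumption about~$G$.

\begin{lemma}[Connection Lemma]\label{lem:connection}
Let $1/n\ll c\ll\eps$.
Every $n$-vertex $k$-graph $G$ has a set $I$ of at most $\eps n^k$ edges with the following property.
Let $W$ be a walk from $a$ to $b$ in $G-I$, and let $X$ be a set of at most $cn$ vertices.
Then there is a sequence $x$ of at most $1/c$ distinct vertices outside $X$ such that $axb$ is a walk in $G$ of the same length as $W$ modulo $k$.
\end{lemma}

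An \emph{$m$-box} in a set $A$ of $h$-tuples is a product $Z_1\times\dots\times Z_h\subset A$ of pairwise disjoint $m$-sets, called its \emph{parts}.
Boxes are \emph{disjoint} if they have no vertex in common.
Fractional matchings are defined for tuples just as for edges.

\begin{lemma}[Cover Lemma]\label{lem:cover}
Let $1/n\ll\xi,\eta,1/m$.
Let $|U|\leq n$, and let $E\subset U^k$ be a set of ordered edges.
Suppose that $E\sm J$ has a fractional matching of size at least $(|U|-\eta n)/k$ for every $J\subset E$ with $|J|\leq\xi n^k$.
Then there are disjoint $m$-boxes in $E$ that cover all but $3\eta n$ vertices of $U$.
\end{lemma}

A family of disjoint paths \emph{absorbs} a set $Z$ of other vertices if the paths can be replaced by disjoint paths with the same ends that cover exactly the old vertices and $Z$.
Since the ends are kept, this replacement can also be made when the paths are segments of a cycle that avoids $Z$.

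\begin{lemma}[Absorption Lemma]\label{lem:absorption}
Let $1/n\ll\beta\ll\rho$.
Let $G$ be an $n$-vertex $k$-graph, $D$ a set of faces and $B$ a set of at least $\rho n^k$ ordered edges with both ends in $D$.
Suppose that for every vertex $u$ of $G$ and every vertex $v$ used by $B$, there are at least $\rho n^{k-1}$ faces $a\in D$ such that $au$ and $av$ are ordered edges.
Then there is a family of at most $(k+1)\beta n$ disjoint paths, each of length at most $2k$ and with both ends in $D$, that absorbs every set of at most $\beta^2n$ other vertices whose size is divisible by $k$.
\end{lemma}

\subsection{Proof of the Framework Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:resilient}]
Let $V=V(G)$, and choose further constants with
\[
1/n\ll1/m,\xi\ll\eta\ll\beta\ll c\ll\eps\ll\alpha\ll\rho\ll\gamma.
\]
By a framework, we mean an $(\alpha,\gamma,\delta)$-Hamilton framework in $G$.

\medskip
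\emph{Step 1: Choosing a component.}
Take $I$ from Lemma~\ref{lem:connection}, applied with $\eps/2$.
Each framework in $G-I$ lies in one tight component of $G-I$, and it has at least $\rho n^k$ edges by~\ref{F1} and~\ref{F5}.
So at most $1/\rho$ components contain a framework.
One of them, say $F$, has the property that
\begin{equation}\label{equ:resilient}
\text{$F$ contains a framework even after the deletion of any $\rho\eps n^k/2$ or fewer edges.}
\end{equation}
Otherwise, we could delete $I$ and an offending set from each of these components, and destroy all frameworks at a cost of at most $\eps n^k$ edges.

By~\ref{F3}, $F$ has a closed walk of length $1\bmod k$.
Fix a face $a_0$ of consecutive vertices on it, and let $D$ be the set of faces $b$ such that $F$ has a walk from $a_0$ to $b$.
We claim the following.
\begin{enumerate}[(D1)]
\item\label{D1} Every member of $\partial_{k-1}F$ has an ordering in $D$, and every edge of $F$ has an ordering with both ends in $D$.
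\item\label{D2} For all $a,b\in D$, $r\in\mathbb Z$ and $X\subset V$ with $|X|\leq cn$, there is a sequence $x$ of distinct vertices outside $X$ such that $axb$ is a walk in $G$, $|x|\leq1/c$ and $|x|\equiv r\bmod k$.
\item\label{D3} If $H\subset F$ is a framework, $u\in V$ and $v\in V(H)$, then there are at least $\rho n^{k-1}$ faces $a\in D$ inside $V(H)$ such that $au$ and $av$ are ordered edges of $G$.
\end{enumerate}
If one $(k-1)$-subset of an edge of $F$ has an ordering in $D$, then we can continue the walk around that edge.
So the edge has an ordering with both ends in $D$, and each of its $(k-1)$-subsets has an ordering in $D$.
As $F$ is tightly connected, this gives~\ref{D1}.

A step from $v_1\dots v_{k-1}$ to $v_2\dots v_k$ is undone by the walk $v_2\dots v_kv_1\dots v_{k-1}$.
Hence $F$ has a walk from $a$ to $b$ via $a_0$ for all $a,b\in D$.
By inserting copies of the closed walk at $a_0$, we can give it any length modulo $k$.
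So~\ref{D2} follows from the choice of $I$.

By~\ref{F1} and~\ref{F5}, the link of $u$ in $G$ and the link of $v$ in $H$ have at least
\[
\delta\binom{n-1}{k-1}+(1-\delta+\gamma)\binom{|V(H)|-1}{k-1}-\binom n{k-1}\geq\rho n^{k-1}
\]
edges in common.
Each of these has an ordering in $D$, which gives~\ref{D3}.

\medskip
\emph{Step 2: The absorbing path.}
Take any framework in $F$, and obtain $B$ by ordering its edges as in~\ref{D1}.
By~\ref{D3}, Lemma~\ref{lem:absorption} applies.
We join the resulting paths one after another using~\ref{D2}, where $X$ consists of all vertices in use.
This gives a single path $P$ with both ends in $D$ and length at most $(k+1)\beta n(2k+1/c)\leq\sqrt\beta n$.

\medskip
\emph{Step 3: Covering with boxes.}
Let $U=V\sm V(P)$, and let $E$ be the set of ordered edges of $G[U]$ whose first end is in $D$.
Note that these edges need not belong to $F$.
To verify the assumption of Lemma~\ref{lem:cover}, consider $J\subset E$ with $|J|\leq\xi n^k$.
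At most $(\sqrt\beta+\xi)n^k$ edges meet $P$ or have an ordering in $J$.
By~\eqref{equ:resilient}, some framework $H\subset F$ avoids all of them, and $V(H)\subset U$ by~\ref{F5}.

Call $u\in U\sm V(H)$ \emph{bad} if it is the last entry of more than $\rho n^{k-1}/2$ tuples of $J$.
There are at most $2\xi n/\rho\leq\eta n$ bad vertices.
For every other $u\in U\sm V(H)$, property~\ref{D3} gives at least $\rho n^{k-1}/2$ tuples $au\in E\sm J$ with $a$ inside $V(H)$.
Distribute a total weight of $1$ evenly among them.
Once this is done for all such $u$, each vertex of $H$ has load at most
\[
\alpha n\cdot kn^{k-2}\cdot\frac{2}{\rho n^{k-1}}\leq\gamma.
\]
By~\ref{F4}, we can weight the edges of $H$ so as to raise all loads on $V(H)$ to exactly $1$.
These edges have orderings in $E\sm J$ by~\ref{D1}.
We have thus found a fractional matching in $E\sm J$ that gives load $1$ to all vertices of $U$ except the bad ones.
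So Lemma~\ref{lem:cover} provides disjoint $m$-boxes in $E$ that cover all but $3\eta n$ vertices of $U$.

\medskip
\emph{Step 4: Closing the cycle.}
In each box, take a path $aza'$ of length $2k-1$ that starts in the first part and visits the parts in cyclic order.
Its ends $a$ and $a'$ are in $D$.
Using~\ref{D2} as before, we join these paths and $P$ into a cycle $C$, and we choose the last connection so that $C$ has length $n\bmod k$.
The connections are allowed to use vertices of the boxes.
This is possible because, apart from $P$, we use at most $(n/m)(2k+1/c)\leq\eta n/k$ vertices.

Consider a box with $j$ vertices on $C$.
It contains at least $m-j$ disjoint ordered edges that avoid $C$.
We insert them into the cycle between $az$ and $a'$, after which at most $kj$ vertices of the box are uncovered.
Doing this for every box gives a cycle that contains $P$, still has length $n\bmod k$ and misses at most $3\eta n+\eta n\leq\beta^2n$ vertices.
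The paths from Step~2 absorb these vertices.
\end{proof}

\section{Turning walks into paths}\label{sec:connection}

All three lemmas use the following form of a theorem of Erd\H{o}s~\cite{Erd64}.
A \emph{mixture} of some $h$-tuples is an $h$-tuple that agrees in each position with one of them.

\begin{lemma}[Box Lemma]\label{lem:box}
Let $Z_1,\dots,Z_h$ be sets of size $N$, not necessarily distinct, and let $A$ contain at least a $p$-proportion of $Z_1\times\dots\times Z_h$.
Draw $m$ tuples from this product independently and uniformly.
Then with probability at least $p^{m^h}$, all their mixtures are in $A$.
If $1/N\ll p,1/m,1/h$, then with probability at least $p^{m^h}/2$, the mixtures form an $m$-box in $A$.
\end{lemma}

\begin{proof}
Draw $m$ entries for each of the first $j$ positions and one for every other position, and let $p_j$ be the probability that all resulting tuples are in $A$.
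Conditioning on the positions other than the $j$-th, Jensen's inequality gives $p_j\geq p_{j-1}^m$.
Hence $p_h\geq p^{m^h}$.
For the second part, note that two of the $hm$ entries coincide with probability at most $(hm)^2/N$.
\end{proof}

The Connection Lemma has several precursors.
Kam\v{c}ev, Letzter and Pokrovskiy~\cite{KLP22} and Sankar~\cite{San24} showed that deleting a few edges makes it possible to replace walks by short walks.
Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCF19} used hypergraph regularity to find one dense subgraph whose faces are robustly joined by short paths.
We sort the faces into boundedly many classes by their common neighbourhoods, much as Han~\cite{Han17} does with vertices in lattice-based absorption.
Then we delete the edges that make a rare transition between two classes.

\begin{proof}[Proof of Lemma~\ref{lem:connection}]
Let $V=V(G)$.
The \emph{density} of a subset of $V^h$ is its size divided by $n^h$.
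Put $\lambda=(\eps/3)^{2^k}$, $q=\lceil2/\lambda\rceil$ and $\sigma=3^{-q-1}\eps$.

\medskip
\emph{Step 1: Sorting the faces.}
For a face $a$, let
\[
N(a)=\{y\in V^{k+1}\colon \text{$aya$ is a walk in $G$}\}.
\]
If $y\in N(a)\cap N(b)$, then $ayb$ is a walk as well.
Call $a$ \emph{rich} if $N(a)$ has density at least $\lambda$.

We claim that the set $Q$ of ordered edges whose first end is not rich has density less than $\eps/3$.
Otherwise, Lemma~\ref{lem:box} gives at least $\lambda n^{2k}$ pairs of $k$-tuples $av$ and $a'v'$ whose mixtures are all in $Q$.
For each such pair, $a$ is not rich and $va'v'\in N(a)$.
But fewer than $\lambda n^{2k}$ tuples $ava'v'$ have these two properties.

Call rich faces $a$ and $b$ \emph{close} if $N(a)\cap N(b)$ has density at least $1/q^2$.
In particular, each rich face is close to itself.
Among any $q$ rich faces, two are close, since otherwise the union of their sets $N(\cdot)$ would have density at least $q\lambda-\binom q2/q^2>1$.

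Every non-empty set $A$ of rich faces has a subset $A'$ of size at least $3^{-q}|A|$ in which each member is close to at least two thirds of $A'$.
Indeed, as long as the current set has a member $a$ for which this fails, we keep only the members that are not close to $a$.
Each step retains at least a third of the set.
No two of the chosen faces $a$ are close, so there are fewer than $q$ steps.

We repeatedly remove such subsets from the set of rich faces, until the remainder has density less than $\eps/3$.
This gives disjoint \emph{classes} $A_1,\dots,A_r$, each of density at least $\sigma$.
So $r\leq1/\sigma$, and
\begin{equation}\label{equ:close}
\text{for any two faces in the same class, at least $\sigma n^{k-1}/3$ faces are close to both.}
\end{equation}

\medskip
\emph{Step 2: Deleting edges.}
An ordered edge has \emph{type} $(i,j)$ if its first end is in $A_i$ and its last end is in $A_j$.
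A type is \emph{popular} if the ordered edges of that type have density at least $\eps\sigma^2/3$.
Let $I$ consist of the edges with an ordering whose first end is in no class, or whose type is unpopular.
Then
\[
|I|\leq(\eps/3+\eps/3+r^2\eps\sigma^2/3)\,n^k\leq\eps n^k.
\]
The last end of an ordered edge is the first end of its cyclic shift.
So every ordered edge of $G-I$ has a type, and this type is popular.

\medskip
\emph{Step 3: Building the connection.}
Let $W$ be a walk from $a$ to $b$ in $G-I$, of length $s+k-1$.
Its consecutive faces lie in classes $A_{i_0},\dots,A_{i_s}$, and each type $(i_{j-1},i_j)$ is popular.
If $s>kr$, then there are $1\leq j<j'\leq s$ with $i_j=i_{j'}$ and $j\equiv j'\bmod k$, and we drop $i_{j+1},\dots,i_{j'}$ from the list.
Repeating this, we may assume that $s\leq kr$, without having changed $s\bmod k$ or the first and last class.

Choose ordered edges $e_1,\dots,e_s$ of $G$ such that $e_j$ has type $(i_{j-1},i_j)$.
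Each of the $s+1$ gaps in the sequence $a,e_1,\dots,e_s,b$ lies between two faces $f$ and $f'$ of the same class.
Using~\eqref{equ:close}, choose a face $g$ close to both, and then $y\in N(f)\cap N(g)$ and $y'\in N(g)\cap N(f')$.
We fill the gap with $ygy'$.
The result is a walk $axb$ with $|x|=sk+(s+1)(3k+1)\leq1/c$.
Its length is $|x|+2(k-1)\equiv s+k-1\bmod k$, as required.

Each of these choices was made from a set of tuples of length at most $k+1$ whose density is at least $\min\{\eps\sigma^2/3,\,\sigma/3,\,1/q^2\}$.
The tuples that repeat a vertex, meet $X$ or meet an earlier choice have density at most $2(k+1)c$, which is smaller.
So we can keep the vertices of $x$ distinct and outside $X$.
\end{proof}

\section{Covering most of the vertices}\label{sec:cover}

We improve a family of boxes step by step, at the price of making the boxes smaller.
Iterations of this kind were used by Koml\'os~\cite{Kom00} and, without regularity, by Khan~\cite{Kha13}.
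In our case, each step moves the current family slightly towards a fractional matching.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\theta=\xi/(4k)$.

\begin{claim}
Let $1/n\ll1/M\ll1/M',\xi,\eta$.
If some family of disjoint $M$-boxes in $E$ misses $u$ vertices of $U$, then some family of disjoint $M'$-boxes in $E$ misses at most $(1-\theta)u+2\theta\eta n$.
\end{claim}

Given the claim, choose $s$ with $(1-\theta)^s\leq\eta$, and integers with $1/n\ll1/m_0\ll\dots\ll1/m_s=1/m$.
Starting from the empty family of $m_0$-boxes, we apply the claim $s$ times.
The final family misses at most $(1-\theta)^sn+2\eta n\leq3\eta n$ vertices.

It remains to prove the claim.
Split the $u$ missed vertices into $M$-sets and a remainder of size less than $M$.
These $M$-sets and the parts of the given boxes are called \emph{clusters}.
A product $K$ of $k$ clusters, with repetitions allowed, is \emph{dense} if $|E\cap K|\geq\xi M^k/2$.
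At most $\xi n^k/2+kMn^{k-1}\leq\xi n^k$ tuples of $E$ lie in no dense product.
So the other tuples carry a fractional matching of size at least $(|U|-\eta n)/k$.

Let $w(K)$ be its total weight on the dense product $K$.
The \emph{load} of a cluster is the sum of the weights $w(K)$, each counted as often as the cluster occurs in $K$.
It is at most $M$.
There are at most $n/M$ clusters.
By Carath\'eodory's theorem for cones, we can therefore attain the same loads, and hence the same total weight, with at most $n/M$ non-zero weights.
We assume that $w$ has this form.

From each dense product $K$, we now take $\lfloor\theta w(K)/M'\rfloor$ many $M'$-boxes in $E$, all of them disjoint.
This can be done greedily.
Indeed, we never use more than $\theta M$ vertices of a cluster.
So at least $(\xi/2-k\theta)M^k=\xi M^k/4$ tuples of $E\cap K$ avoid all used vertices, and Lemma~\ref{lem:box} provides the next box.

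Each given $M$-box still has at least $(1-\theta)M$ unused vertices in every part.
From these, we cut $\lfloor(1-\theta)M/M'\rfloor$ further $M'$-boxes.
We have rounded down at most $2n/M$ times, losing at most $kM'$ vertices each time.
Altogether, the new boxes cover at least
\[
\theta(|U|-\eta n)+(1-\theta)(|U|-u)-2kM'n/M\geq|U|-(1-\theta)u-2\theta\eta n
\]
vertices.
\end{proof}

\section{Building the absorbers}\label{sec:absorption}

We use the absorbing gadget of~\cite{LS22} and select gadgets at random as in~\cite{RRS08}.
Since we work in $G$ itself, a single application of the Box Lemma suffices to count them.

\begin{proof}[Proof of Lemma~\ref{lem:absorption}]
Let $V=V(G)$ and $\beta\ll\sigma\ll\rho$.
For $T=u_1\dots u_k\in V^k$, let $A_T\subset V^{k^2}$ be the set of tuples $ea_1\dots a_k$ such that $e=v_1\dots v_k\in B$ and, for each $i$, we have $a_i\in D$ and both $a_iu_i$ and $a_iv_i$ are ordered edges.
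By assumption, $|A_T|\geq\rho^{k+1}n^{k^2}$.

A \emph{$T$-absorber} is a triple of tuples
\[
ea_1\dots a_k,\qquad e'a_1'\dots a_k',\qquad e''a_1''\dots a_k''
\]
whose mixtures form a $3$-box in $A_T$.
By Lemma~\ref{lem:box}, a random triple is a $T$-absorber with probability at least $\sigma$.
Writing $e'=v_1'\dots v_k'$, we associate with the absorber the $k+1$ sequences
\[
ee''\qquad\text{and}\qquad a_iv_i'a_i''\quad(1\leq i\leq k).
\]
As all mixtures are in $A_T$, these are disjoint paths with ends in $D$.
They do not depend on $T$.
If $T$ consists of distinct vertices outside these paths, then they can be replaced by the paths
\[
ee'e''\qquad\text{and}\qquad a_iu_ia_i''\quad(1\leq i\leq k),
\]
which have the same ends and cover $T$ in addition.

Draw $\lfloor\beta n\rfloor$ independent uniform triples, one after another.
Keep a triple if it is a $T$-absorber for some $T$ and shares no vertex with the triples kept so far.
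For fixed $T$, each round adds a $T$-absorber with probability at least $\sigma-9k^4\beta\geq\sigma/2$, whatever happened before.
By Chernoff's inequality, we keep at least $\beta^2n$ many $T$-absorbers with probability $1-e^{-\Omega(n)}$.
Hence there is an outcome in which this holds for all $n^k$ choices of $T$.

The paths of the kept triples form the desired family.
To absorb a set as in the statement, split it into $k$-tuples $T$ and use a different absorber for each.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The study of link graphs has led to further thresholds.
Lang, Schacht and Volec~\cite{LSV24} showed that $\hc_{k-3}(k)=5/8$.
Very recently, Lin, Wang, Zhang and Zhou~\cite{LWZZ26} determined $\hc_{k-\ell}(k)$ for every odd $\ell$ and all $k$ that are large enough in terms of $\ell$.
Both papers take the passage from link graphs to Hamilton cycles from~\cite{LS22} or~\cite{LS24}.
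The conjecture of~\cite{LS22} that the constructions of Han and Zhao are always optimal appears to remain open.

Our argument is specific to cycles, and it does not recover the spanning blow-ups of~\cite{LS24}.
It also requires $n$ to be very large, since the iteration in Section~\ref{sec:cover} leads to bounds of tower type.
On the other hand, Lemmas~\ref{lem:connection} and~\ref{lem:cover} involve no degree conditions.
It would be interesting to see whether they simplify other problems on tight paths that are currently treated with hypergraph regularity.

\end{document}
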